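\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\glp}{\textup{\textbf{GLP}}}
\newcommand{\pa}{\textup{\textsf{PA}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{The Elementary Theory of the Closed Fragment of GLP is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variable-free formulas of Japaridze's provability logic \glp{} form an algebra, which is also the algebra of iterated reflection principles over Peano Arithmetic. Beklemishev and Visser asked whether its elementary theory is decidable. Pakhomov settled the analogous question for each finite number of modalities.

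We show that the answer is yes for \glp{} itself. More generally, for any linear order $\Lambda$ of modalities, we translate the elementary theory of the closed fragment of $\glp_\Lambda$ into the weak monadic second order theory of $\Lambda$. The proof adapts the method of restricted realizations of Icard and Joosten.

We then show that decidability is lost once quantifiers over modalities may be mixed with quantifiers over formulas.
\end{abstract}

\maketitle

\section{Introduction}

In their collection of open problems in provability logic, Beklemishev and Visser \cite{BV} consider the algebra generated from $\top$ by the Boolean connectives and the reflection operators. This is the algebra from which Beklemishev \cite{Bek04} extracts a notation system for $\varepsilon_0$ and an ordinal analysis of Peano Arithmetic. They ask whether there is an algorithm that decides all first order statements about it.

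This paper gives such an algorithm. We begin by recalling the algebra and what was known about it.

\subsection{Provability Algebras}

Let $\Lambda$ be a nonempty linear order. We use one modality $[\lambda]$ for each $\lambda\in\Lambda$, and write $\dia{\lambda}$ for $\neg[\lambda]\neg$.

\begin{definition}[\cite{Jap,BFJ}]
The logic $\glp_\Lambda$ has the rules of modus ponens and necessitation. Its axioms are the tautologies and the following schemata, where $\mu<\lambda$ in the second line:
\[
\begin{array}{ll}
[\lambda](A\to B)\to([\lambda]A\to[\lambda]B),\quad & [\lambda]([\lambda]A\to A)\to[\lambda]A,\\[2pt]
{[\mu]}A\to[\lambda]A, & \dia{\mu}A\to[\lambda]\dia{\mu}A.
\end{array}
\]
A formula without variables is \emph{closed}. We write $\F_\Lambda$ for the Boolean algebra of closed formulas modulo provable equivalence, equipped with the operators $\dia{\lambda}$. Elements of the form $\dia{\lambda_r}\cdots\dia{\lambda_1}\top$ are called \emph{worms}.
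\end{definition}

Japaridze's logic \glp{} is $\glp_\omega$. Its closed formulas become arithmetical sentences when $[n]$ is read as provability from \pa{} together with the true $\Pi_n$ sentences.

\begin{theorem}[Japaridze \cite{Jap}, Ignatiev \cite{Ign}]\label{thm:arith}
For closed $A$, we have $\glp\vdash A$ if and only if $\pa\vdash A$.
\end{theorem}

So $\F_\omega$ is the algebra of the opening question. Equations between its elements are decidable \cite{Ign}, and the same holds for $\F_\Lambda$ when $\Lambda$ is recursive \cite{BFJ}. With quantifiers the situation is more delicate. Artemov and Beklemishev \cite{AB} proved that the elementary theory of $\F_1$ is decidable, and that adding free generators makes it undecidable. Shavrukov \cite{Sha} proved undecidability for the algebra of all arithmetical sentences with the provability operator. Pakhomov \cite{Pak15} proved undecidability for the worms of $\F_\omega$, taken as a structure in their own right.

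The closest earlier result is also due to Pakhomov \cite{Pak14}: the elementary theory of $\F_n$ is decidable for each finite $n$. As far as we know, the case of $\F_\omega$ has remained open. It is not a formal consequence of the finite cases. A sentence mentions only finitely many modalities, but its quantifiers range over formulas that use all of them.

\subsection{Restricted Realizations}

Icard and Joosten \cite{IJ} study provability logics in which the variables may only be realized by sentences from a given fragment. Their main tool \cite[Theorem 2.1]{IJ} applies when the fragment is complete for an image-finite model in which each point $x$ is defined by a formula $D_x$ of the fragment. A valuation $V$ can then be turned into a realization by taking
\begin{equation}\label{eq:IJ}
p^*:=\bigvee_{x\in V(p)}D_x
\end{equation}
over the relevant finite part of the model. Questions about all realizations from the fragment thereby become questions about valuations.

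A quantifier over $\F_\Lambda$ is a quantifier over closed realizations of one variable, so we would like to make the same move. However, Ignatiev's universal frame for the closed fragment is not image-finite, and most valuations on it come from no closed formula. We therefore keep \eqref{eq:IJ} but change the model. Each worm gives a finite linear model, whose points stand for definable \emph{classes} of points of the universal frame. No single model of this kind represents all closed formulas. But there is a copying operation that splits the classes, and every closed formula takes the form \eqref{eq:IJ} after finitely many applications of it. A quantifier thus becomes the instruction ``copy, then choose a valuation'', and this can be handled by automata.

\subsection{Results and plan of the paper}

By a \emph{weak monadic} formula we mean a formula in the language of order whose set quantifiers range over finite sets.

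\begin{theorem}\label{thm:main}
Let $\varphi(x_1,\dots,x_m)$ be a first order sentence in the language of Boolean algebras with operator symbols $\dia{x_1},\dots,\dia{x_m}$. One can compute a weak monadic formula $\varphi^\circ(x_1,\dots,x_m)$ such that, for every $\Lambda$ and all $\mu_1,\dots,\mu_m\in\Lambda$,
\[
\F_\Lambda\vDash\varphi(\mu_1,\dots,\mu_m)\ \Leftrightarrow\ \Lambda\vDash\varphi^\circ(\mu_1,\dots,\mu_m).
\]
In particular, the elementary theory of $\F_\omega$ is decidable.
\end{theorem}

Sections \ref{sec:models} and \ref{sec:closed} introduce the finite models and show that they represent all closed realizations. Section \ref{sec:rec} develops the automata. Section \ref{sec:theory} proves Theorem \ref{thm:main} and applies it to transfinite sets of modalities. In Section \ref{sec:undec} we show that unrestricted quantification over modalities leads to undecidability.

Several ingredients have precedents. The copying operation is a labelled form of the rule in Beklemishev's Worm principle \cite{Bek06}, and is related to his blow-up of Kripke models \cite{Bek10}. Finite linear models for closed substitutions appear in the work of Aguilera and Pakhomov \cite{AP}, who axiomatize the identities of $\F_\omega$. Pakhomov's proof for $\F_n$ also decomposes the algebra into ordered pieces. Section \ref{sec:rec} belongs to the tradition of B\"uchi's automata \cite{Bu60} and the composition method \cite{She}. The step that takes us beyond finitely many modalities is Proposition \ref{pro:power}, where one finite set of states serves for all modalities at once.

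\section{Worms and Models}\label{sec:models}

Fix $\Lambda$ and write $\F$ for $\F_\Lambda$. We need only the following standard facts.

\begin{lemma}\label{lem:laws}
Let $A\in\F$ and $\mu\in\Lambda$.
\begin{enumerate}
\item[(i)] $\dia{\mu}A=\dia{\mu}(A\wedge\neg\dia{\mu}A)$.
\item[(ii)] If $n\geq1$ and $\lambda_1,\dots,\lambda_n\geq\mu$, then $\dia{\lambda_n}\cdots\dia{\lambda_1}A\leq\dia{\mu}A$.
\item[(iii)] If $C$ is a Boolean combination of elements $\dia{\nu}B$ with $\nu<\mu$, then $\dia{\mu}(A\wedge C)=\dia{\mu}A\wedge C$.
\item[(iv)] No worm equals $\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is L\"ob's axiom. Item (ii) follows from the third schema and transitivity, which L\"ob's axiom implies.

For (iii), the elements $C$ with $C\leq[\mu]C$ and $\neg C\leq[\mu]\neg C$ form a Boolean subalgebra. It contains $\dia{\nu}B$, by the fourth schema and because $[\nu]\neg B\leq[\nu][\nu]\neg B\leq[\mu][\nu]\neg B$. For such $C$, the first inequality gives $\dia{\mu}A\wedge C\leq\dia{\mu}(A\wedge C)$, and the second gives $\dia{\mu}C\leq C$.

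For (iv), a refutation of a worm uses finitely many modalities. Renaming them in an order preserving way gives a refutation of a worm in \glp. This contradicts Theorem \ref{thm:arith}, since worms are true arithmetical sentences.
\end{proof}

We add an element $\infty$ above $\Lambda$, and call the members of $\Lambda\cup\{\infty\}$ \emph{indices}. A \emph{word} over a finite alphabet $\Sigma$ is an alternating sequence $a_0\lambda_1a_1\cdots\lambda_ra_r$ of letters and indices, with $r\geq0$. Its \emph{proper prefixes} are the words $a_0\lambda_1\cdots\lambda_ia_i$ with $i<r$.

\begin{definition}
A \emph{model} is a word
\[
w=a_0\,\lambda_1\,a_1\cdots\lambda_r\,a_r\,\infty\,a_{r+1}
\]
with $\lambda_1,\dots,\lambda_r\in\Lambda$. Its \emph{points} are $0,\dots,r$, and we put $\lambda_{r+1}:=\infty$. For points $i$ we define
\[
W_0:=\top,\qquad W_i:=\dia{\lambda_i}W_{i-1}\ \ (i>0),\qquad D_i:=W_i\wedge\bigwedge_{i<j\leq r}\neg W_j .
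\]
We call $D_i$ the \emph{class} of $i$. For a set $X$ of points, $X^*:=\bigvee_{i\in X}D_i$.
\end{definition}

Thus $D_i$ says that $i$ is the last point whose worm is true. The final letter $a_{r+1}$ is only padding. When the letters are sets of variables, a model carries a valuation, and as in \eqref{eq:IJ} it determines the closed realization
\[
p^w:=\{i\leq r: p\in a_i\}^*.
\]
By Lemma \ref{lem:laws}(ii), for points $i<j$ and $\mu\in\Lambda$,
\begin{equation}\label{eq:down}
\lambda_{i+1},\dots,\lambda_j\geq\mu\ \Rightarrow\ W_j\leq\dia{\mu}W_i .
\end{equation}

\begin{lemma}\label{lem:partition}
The classes of a model are nonzero and pairwise disjoint, and their join is $\top$.
\end{lemma}

\begin{proof}
Only the first claim needs an argument. The class $D_r$ is a worm. For $i<r$, let $\mu$ be the least of $\lambda_{i+1},\dots,\lambda_r$. By \eqref{eq:down} we have $D_i\geq W_i\wedge\neg\dia{\mu}W_i$. If this were $\bot$, the worm $\dia{\mu}W_i$ would be $\bot$ by Lemma \ref{lem:laws}(i).
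\end{proof}

We now define the copying operation, for arbitrary words.

\begin{definition}
Let $\mu\in\Lambda$. A \emph{$\mu$-step} replaces a word
\[
x\,y\,\lambda\,z\qquad\text{by}\qquad x\,y\,\mu\,y\,\lambda\,z .
\]
Here $\lambda>\mu$ is an index, $y$ and $z$ are words, all indices in $y$ exceed $\mu$, and $x$ is either empty or a word followed by an index $\leq\mu$.
\end{definition}

If a step leads from $w$ to $w'$, then $w$ is a model exactly when $w'$ is. In a model, $y$ occupies an interval $k,\dots,i$ of points, and we say that the step is made \emph{at} $i$. There is one $\mu$-step at $i$ if $\mu<\lambda_{i+1}$, and none otherwise. It inserts \emph{copies} $k',\dots,i'$ of these points directly after $i$. We let the old points keep their names.

\begin{lemma}\label{lem:step}
After a step, the old class of each copied point $j$ is the join of the new classes of $j$ and $j'$. The classes of the other points are unchanged. In particular, steps do not change the realization $p\mapsto p^w$.
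\end{lemma}

\begin{proof}
Let $W_j$ denote the worms of the old model, and put $R:=\dia{\mu}W_i$. We first note that $R\leq W_k$. This is trivial if $k=0$. Otherwise $\lambda_k\leq\mu$, and Lemma \ref{lem:laws}(ii) gives $R\leq\dia{\lambda_k}W_{k-1}=W_k$.

The worm of $k'$ is therefore $R=W_k\wedge R$. By Lemma \ref{lem:laws}(iii) and induction, the worm of $j'$ is $W_j\wedge R$ for $k\leq j\leq i$. If $i<r$, the new worm of $i+1$ is
\[
\dia{\lambda_{i+1}}(W_i\wedge R)=W_{i+1}\wedge R=W_{i+1},
\]
because $\lambda_{i+1}>\mu$. So all old points keep their worms.

Now reason propositionally, and let $j$ be the last old point whose worm is true. If $R$ is false, the worms of all copies are false, and $j$ is still last. If $R$ is true, then $j\geq k$. In that case the last point with a true worm in the new model is $j'$ if $j\leq i$, and is $j$ if $j>i$.
\end{proof}

\section{The Closed Fragment}\label{sec:closed}

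Boolean operations on elements $X^*$ are computed pointwise. We next compute the modal operators. A \emph{$\mu$-block} of a model is a maximal interval $[k,e]$ of points such that $\lambda_{k+1},\dots,\lambda_e\geq\mu$. The $\mu$-blocks partition the points.

\begin{lemma}\label{lem:block}
Let $[k,e]$ be a $\mu$-block, let $C:=[k,e]^*$, and let $X$ be a set of points.
\begin{enumerate}
\item[(i)] If $X$ misses the block, then $\dia{\mu}X^*\wedge C=\bot$.
\item[(ii)] If $j$ is the first point of $X$ in the block and $\lambda_{j+1}\leq\mu$, then $\dia{\mu}X^*\wedge C=\{l:j<l\leq e\}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_i:=[i,r]^*=\bigvee_{l\geq i}W_l$, so that $U_0=\top$, $U_{r+1}=\bot$ and $C=U_k\wedge\neg U_{e+1}$. Suppose that $1\leq i\leq r$ and $\lambda_i<\mu$. Given a point $l\geq i$, choose $n\in[i,l]$ with $\lambda_n$ least. Then $\lambda_n<\mu$, and \eqref{eq:down} gives $W_l\leq\dia{\lambda_n}W_{n-1}=W_n$. Hence $U_i$ is a join of worms whose outer index is below $\mu$. It follows that Lemma \ref{lem:laws}(iii) applies to $C$, and so
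\[
\dia{\mu}X^*\wedge C=\dia{\mu}(X^*\wedge C).
\]
This proves (i).

For (ii), we have by \eqref{eq:down}
\[
W_j\wedge\neg\dia{\mu}W_j\wedge C\ \leq\ D_j\ \leq\ X^*\wedge C\ \leq\ W_j\vee\dia{\mu}W_j .
\]
Applying $\dia{\mu}$ and using Lemma \ref{lem:laws}(i)--(iii), we obtain
\[
\dia{\mu}X^*\wedge C=\dia{\mu}W_j\wedge C .
\]
If $\lambda_{j+1}<\mu$, then $j=e<r$ and $\dia{\mu}W_j\leq W_{e+1}\leq\neg C$, as required. If $\lambda_{j+1}=\mu$, then $\dia{\mu}W_j=W_{j+1}$. This element lies below $U_{j+1}$, and by \eqref{eq:down} it lies above $D_l$ whenever $j<l\leq e$. So its meet with $C$ is $\{l:j<l\leq e\}^*$.
\end{proof}

Call $X$ \emph{$\mu$-prepared} if, in each $\mu$-block that meets $X$, the first point $j$ of $X$ satisfies $\lambda_{j+1}\leq\mu$. Let $X^\mu$ be the set of points that are strictly preceded, within their own $\mu$-block, by a point of $X$.

\begin{corollary}\label{cor:diamond}
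Let $X$ and $Y$ be sets of points of a model.
\begin{enumerate}
\item[(i)] $Y^*=\dia{\mu}X^*$ if and only if $X$ is $\mu$-prepared and $Y=X^\mu$.
\item[(ii)] Finitely many steps lead to a model in which $\dia{\mu}X^*$ is a join of classes.
\end{enumerate}
\end{corollary}

\begin{proof}
If $X$ is $\mu$-prepared, Lemma \ref{lem:block} gives $\dia{\mu}X^*=(X^\mu)^*$. Both claims follow, using Lemma \ref{lem:partition}.

Suppose that $X$ is not $\mu$-prepared. In each offending block, make the $\mu$-step at the first point $j$ of $X$. All inserted indices are $\geq\mu$, so the copies join the block of $j$, after $j$. Let $Z$ consist of the points of $X$ and their copies. Then $Z$ is $\mu$-prepared, and $Z^*$ is the old $X^*$ by Lemma \ref{lem:step}. This proves (ii). Moreover $j\notin Z^\mu$ and $j'\in Z^\mu$. So $\dia{\mu}X^*$ splits the old class of $j$ into two nonzero parts, and is not a join of old classes. This completes (i).
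\end{proof}

We can now state our substitute for the theorem of Icard and Joosten.

\begin{theorem}\label{thm:normal}
For every model $w$ and every $B\in\F$, finitely many steps lead from $w$ to a model in which $B$ is a join of classes.
\end{theorem}

\begin{proof}
We use induction on a closed formula for $B$, for all models at once. The element $\bot$ is the empty join. For $B_1\to B_2$, treat first $B_1$ and then $B_2$; by Lemma \ref{lem:step}, a join of classes remains one under further steps. For $\dia{\mu}B_1$, treat $B_1$ and apply Corollary \ref{cor:diamond}(ii).
\end{proof}

\section{Expansions and Recognizers}\label{sec:rec}

\subsection{Expansions}

Successive copies made by steps depend on one another, which is awkward for an automaton. We therefore pass to a larger set of words, in which the copies are chosen independently.

\begin{definition}
Let $I$ be a finite set of indices containing those of the word $w$. We define a set of words $\Ex^I(w)$ by recursion on $|I|$. If $I$ is empty, $\Ex^I(w):=\{w\}$. Otherwise let $\mu:=\min I$ and $I':=I\setminus\{\mu\}$, and write $w=w_1\mu\cdots\mu w_n$ where no $w_i$ contains $\mu$. Then $\Ex^I(w)$ consists of the words obtained by replacing each $w_i$ by a word
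\begin{equation}\label{eq:ex}
y_1\,\mu\cdots\mu\,y_k\,\mu\,z\qquad(k\geq0),
\end{equation}
where $z\in\Ex^{I'}(w_i)$ and each $y_j$ is a proper prefix of some member of $\Ex^{I'}(w_i)$. An \emph{expansion} of $w$ is a member of some $\Ex^I(w)$.
\end{definition}

Note that $\Ex^{\{\infty\}}(w)=\{w\}$, since a letter has no proper prefixes.

\begin{lemma}\label{lem:ex}
Let $I$ be as above.
\begin{enumerate}
\item[(i)] If $J\supseteq I$ is finite, then $\Ex^I(w)\subseteq\Ex^J(w)$.
\item[(ii)] $\Ex^I(w)$ contains $w$ and is closed under $\nu$-steps for $\nu\in I\cap\Lambda$.
\item[(iii)] Each member of $\Ex^I(w)$ can be reached from $w$ by $\nu$-steps and reversed $\nu$-steps with $\nu\in I\cap\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is by induction on $|J|$. If $\min J\in I$, apply the induction hypothesis to each $w_i$. If not, apply it to $w$ and take $k=0$ in \eqref{eq:ex}.

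For (ii) and (iii) we use induction on $|I|$. Both are trivial if $I\subseteq\{\infty\}$, so let $\mu=\min I\in\Lambda$. Call the maximal subwords not containing $\mu$ \emph{pieces}. For $\nu\in I\cap\Lambda$, the $\nu$-steps of a word with indices in $I$ are exactly the $\nu$-steps of its pieces. A $\mu$-step replaces a piece $u$ by $y\mu u$, where $y$ is any proper prefix of $u$.

(ii) Taking $k=0$ shows that $w\in\Ex^I(w)$. A $\mu$-step only adds another $y_j$ to \eqref{eq:ex}. Let $\nu>\mu$. A $\nu$-step in the piece $z$ is covered by the induction hypothesis. A $\nu$-step in $y_j$ can also be made in the member of $\Ex^{I'}(w_i)$ of which $y_j$ is a proper prefix. The new piece is then a proper prefix of the result.

(iii) Write $\sim$ for reachability. Let $y$ be a proper prefix of $u\in\Ex^{I'}(w_i)$. By the induction hypothesis and one $\mu$-step,
\[
w_i\ \sim\ u\ \sim\ y\mu u\ \sim\ y\mu w_i ,
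\]
and these moves remain available when $w_i$ is a piece of a longer word. Do this for $y_1,\dots,y_k$ in turn, and then replace $w_i$ by $z$.
\end{proof}

\subsection{Recognizers}

Let $\overline\Lambda$ be $\Lambda\cup\{\infty\}$ with a further element $-\infty$ at the bottom. For $\lambda\in\overline\Lambda$, let $\mathcal W_\lambda$ be the set of words all of whose indices are $\geq\lambda$. Fix parameters $\mu_1,\dots,\mu_m\in\Lambda$. In this section, \emph{definable} means definable in $\overline\Lambda$ by a weak monadic formula with these parameters.

\begin{definition}
A \emph{recognizer} over $\Sigma$ consists of a finite set $M$, a subset $F\subseteq M$, and maps
\[
h_\lambda:\mathcal W_\lambda\to M,\qquad c_\lambda:M^2\to M,\qquad d_{\kappa\lambda}:M\to M
\]
for $\kappa\leq\lambda$ in $\overline\Lambda$, such that:
\begin{enumerate}
\item[(R1)] $h_\lambda(u\lambda v)=c_\lambda(h_\lambda(u),h_\lambda(v))$ whenever $\lambda$ is an index and $u,v\in\mathcal W_\lambda$;
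\item[(R2)] $h_\kappa(w)=d_{\kappa\lambda}(h_\lambda(w))$ whenever $w\in\mathcal W_\lambda$;
\item[(R3)] for all $s,t,t'\in M$, the sets $\{\lambda:c_\lambda(s,t)=t'\}$ and $\{(\kappa,\lambda):d_{\kappa\lambda}(s)=t\}$ are definable.
\end{enumerate}
It \emph{accepts} $w$ if $h_{-\infty}(w)\in F$. Its \emph{description} consists of $M$, $F$, the values of $h_\infty$ on letters, and formulas for \textup{(R3)}.
\end{definition}

A description is a finite object. Every description below is computed without reference to $\Lambda$ or to the values of the parameters.

A \emph{marking} of a word over $\Sigma$ is a word over $\Sigma\times\{0,1\}$ obtained by attaching a bit to each occurrence of a letter.

\begin{pro}\label{pro:power}
From a description of a recognizer over $\Sigma\times\{0,1\}$, one can compute a description of a recognizer over $\Sigma$ that accepts $w$ if and only if the given one accepts some marking of some expansion of $w$.
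\end{pro}

\begin{proof}
Let $M,F,h,c,d$ be the given recognizer. Put $M':=\mathcal P(M)\times\mathcal P(M)$, with unions taken componentwise.

Let $w\in\mathcal W_\lambda$. Call a finite set $I$ of indices \emph{$\lambda$-suitable} for $w$ if it contains the indices of $w$ and all its members are $\geq\lambda$. For such $I$, let $h^I_\lambda(w)$ be the pair $(S,P)$, where
\begin{align*}
S&:=\{h_\lambda(z): z\text{ is a marking of a member of }\Ex^I(w)\},\\
P&:=\{h_\lambda(y): y\text{ is a proper prefix of such a marking}\}.
\end{align*}
Let $h'_\lambda(w)$ be the union of the $h^I_\lambda(w)$ over all $\lambda$-suitable $I$. Since $M$ is finite, Lemma \ref{lem:ex}(i) shows that $h'_\lambda(w)=h^I_\lambda(w)$ for all sufficiently large $\lambda$-suitable $I$.

Put $F':=\{(S,P):S\cap F\neq\emptyset\}$. Then $h'_{-\infty}(w)\in F'$ holds for exactly the required words. On letters we have
\[
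h'_\infty(a)=(\{h_\infty(a,0),h_\infty(a,1)\},\emptyset).
\]
It remains to find definable maps $c'$ and $d'$ satisfying (R1) and (R2). Below, $c$ and $d$ act on sets elementwise, and $d$ acts on pairs componentwise.

\emph{Concatenation.} Let $u,v\in\mathcal W_\lambda$, and take a sufficiently large $I$ with least element $\lambda$. By definition, $\Ex^I(u\lambda v)$ consists of the words $u'\lambda v'$ with $u'\in\Ex^I(u)$ and $v'\in\Ex^I(v)$. A proper prefix of $u'\lambda v'$ is a proper prefix of $u'$, or $u'$ itself, or $u'\lambda y$ with $y$ a proper prefix of $v'$. So (R1) holds for
\[
c'_\lambda\big((S_1,P_1),(S_2,P_2)\big):=\big(c_\lambda(S_1,S_2),\ P_1\cup S_1\cup c_\lambda(S_1,P_2)\big).
\]
This is definable because $c$ is.

\emph{Adding one index.} For $\nu\in\Lambda$, let $\cl_\nu(S,P)$ be the result of closing each of $S$ and $P$ under the maps $s\mapsto c_\nu(t,s)$, for $t\in P$. Suppose that $I$ is $\lambda$-suitable for $w$ and that $\nu<\lambda$. We claim that
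\begin{equation}\label{eq:one}
h^{I\cup\{\nu\}}_\nu(w)=\cl_\nu\big(d_{\nu\lambda}(h^I_\lambda(w))\big).
\end{equation}
Indeed, $d_{\nu\lambda}(h^I_\lambda(w))=h^I_\nu(w)$ by (R2). The marked members of $\Ex^{I\cup\{\nu\}}(w)$ are the words $y_1\nu\cdots\nu y_k\nu z$, where $z$ is a marked member of $\Ex^I(w)$ and the $y_j$ are proper prefixes of such words, all chosen independently. Their proper prefixes are exactly the words $y_1\nu\cdots\nu y_k$ with $k\geq1$ and the $y_j$ as before. So \eqref{eq:one} follows from (R1).

\emph{Adding an interval of indices.} Let $\kappa\leq\lambda$. For a finite set $J=\{\nu_1>\dots>\nu_n\}$ contained in $\Lambda\cap[\kappa,\lambda)$, put
\[
f_J:=d_{\kappa\nu_n}\circ\cl_{\nu_n}\circ d_{\nu_n\nu_{n-1}}\circ\dots\circ\cl_{\nu_1}\circ d_{\nu_1\lambda},
\]
with $f_\emptyset:=d_{\kappa\lambda}$. Define $d'_{\kappa\lambda}(s):=\bigcup_Jf_J(s)$, the union being over all such $J$.

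Let $w\in\mathcal W_\lambda$. The $\kappa$-suitable sets for $w$ are exactly the sets $I\cup J$ with $I$ $\lambda$-suitable and $J$ as above. Repeated use of \eqref{eq:one}, followed by (R2), gives
\[
h^{I\cup J}_\kappa(w)=f_J(h^I_\lambda(w)).
\]
By Lemma \ref{lem:ex}(i), when forming $h'_\kappa(w)$ we may restrict to those $I$ with $h^I_\lambda(w)=h'_\lambda(w)$. Hence $h'_\kappa(w)=d'_{\kappa\lambda}(h'_\lambda(w))$, which is (R2).

Finally, for fixed $s,t\in M'$, the statement $f_J(s)=t$ is a weak monadic property of $\kappa$, $\lambda$ and $J$. For nonempty $J$, it says that $J$ can be partitioned into sets $J_q$, for $q\in M'$, where $J_q$ records the $\nu_i$ at which the value after applying $\cl_{\nu_i}$ is $q$. The partition must satisfy one condition at the greatest element of $J$, one at each pair of consecutive elements of $J$, and one at the least element. Each condition uses only the formulas defining $c$ and $d$, and so does the case $J=\emptyset$. Quantifying over the finite set $J$, we can express that a given element of $M$ belongs to a given component of $d'_{\kappa\lambda}(s)$. So $d'$ is definable, by formulas that we can compute.
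\end{proof}

\section{The Elementary Theory}\label{sec:theory}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By introducing new quantified variables, we may assume that each atomic subformula of $\varphi$ is either a Boolean equation or has the form $p=\dia{\mu}q$, where $\mu$ is one of the parameters. We also assume that no variable is quantified twice.

Let $\psi(p_1,\dots,p_n)$ be a subformula, and let the alphabet consist of the subsets of $\{p_1,\dots,p_n\}$. By induction on $\psi$ we compute a description of a recognizer such that, for every model $w$,
\begin{equation}\label{eq:claim}
w\text{ is accepted}\ \Leftrightarrow\ \F\vDash\psi(p_1^w,\dots,p_n^w).
\end{equation}
Its behaviour on words that are not models is irrelevant.

\emph{Atomic formulas.} By Lemma \ref{lem:partition}, a Boolean equation holds just when it holds at every point. By Corollary \ref{cor:diamond}(i), the equation $p=\dia{\mu}q$ can be checked from left to right, keeping one bit that says whether $q$ has occurred earlier in the current $\mu$-block. We check that $p$ holds at a point exactly when this bit is set. If the bit is not set and $q$ holds, we check that the next index is $\leq\mu$.

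In both cases the check is made by a deterministic finite automaton. Of an index, it only needs to know how it compares with $\mu$ and whether it is $\infty$. Let $M$ be the set of maps from its state set to itself, and let $h_\lambda(w)$ be the map induced by reading $w$. Let $d_{\kappa\lambda}$ be the identity, and let $c_\lambda(s,t)$ perform $s$, then the transition for $\lambda$, and then $t$. Let $F$ consist of the maps that send the initial state to an accepting state. This is a recognizer satisfying \eqref{eq:claim}.

\emph{Connectives.} For a negation, replace $F$ by its complement. For a conjunction, take the product of the two recognizers.

\emph{Quantifiers.} Let $\psi$ be $\exists p\,\chi$, and let the bit in a marking indicate $p$. We claim that the right side of \eqref{eq:claim} holds if and only if the recognizer for $\chi$ accepts some marking of some expansion of $w$. Proposition \ref{pro:power} then completes the induction.

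By Lemmas \ref{lem:ex}(iii) and \ref{lem:step}, every expansion of $w$ is a model that realizes $p_1,\dots,p_n$ as $w$ does. So an accepted marking $z$ provides the witness $p^z$. Conversely, let $B\in\F$ be a witness. By Theorem \ref{thm:normal}, finitely many steps lead from $w$ to a model in which $B=X^*$ for some $X$. This model is an expansion of $w$ by Lemma \ref{lem:ex}(ii). Marking the points of $X$ gives an accepted word.

Now apply \eqref{eq:claim} to the sentence $\varphi$ and the model $a\,\infty\,a$, where $a$ is the only letter. We find that $\F\vDash\varphi$ if and only if
\[
d_{-\infty,\infty}\big(c_\infty(h_\infty(a),h_\infty(a))\big)\in F.
\]
This is a weak monadic statement about $\overline\Lambda$ and the parameters. Eliminating the two added endpoints by case distinctions gives $\varphi^\circ$.

For $\Lambda=\omega$, each parameter is definable from the order, and the weak monadic theory of $(\omega,<)$ is decidable \cite{Bu60}. So the elementary theory of $\F_\omega$ is decidable.
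\end{proof}

Since the translation does not depend on $\Lambda$, we obtain more.

\begin{corollary}\label{cor:more}
The following are decidable.
\begin{enumerate}
\item[(i)] Truth in $\F_\omega$ of sentences consisting of a prefix of quantifiers over modalities, followed by a first order sentence about the algebra.
\item[(ii)] The elementary theory of $\F_\Lambda$ in the language with any fixed finite set of its operators, for each ordinal $\Lambda>0$.
\item[(iii)] The set of those $\varphi(x_1,\dots,x_m)$ that hold in $\F_\Lambda$ for all linear orders $\Lambda$ and all values of $x_1,\dots,x_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), place the same prefix before $\varphi^\circ$. For (ii), the weak monadic theory of each ordinal is decidable \cite{Bu65}. This persists when finitely many constants are added, by composing the theories of the intervals between them. For (iii), the weak monadic theory of the class of all linear orders is decidable \cite{Lau}.
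\end{proof}

In (ii) the quantifiers still range over all of $\F_\Lambda$. Taking $\Lambda$ finite recovers the theorem of \cite{Pak14}. The other theorem of Pakhomov mentioned in the introduction now yields an undefinability result.

\begin{corollary}
The set of worms is not first order definable in $\F_\omega$.
\end{corollary}

\begin{proof}
Consider the worms with $\top$, the operations $\dia{n}$, and the order in which $A$ precedes $B$ when $B\leq\dia{0}A$. This structure has an undecidable elementary theory \cite{Pak15}. A definition of the set of worms would reduce that theory to the theory of $\F_\omega$.
\end{proof}

\section{Quantifying over Modalities}\label{sec:undec}

Corollary \ref{cor:more}(i) allows quantifiers over modalities in front of a sentence. We now use the same finite models to show that they cannot be allowed everywhere.

\begin{theorem}
The two-sorted structure consisting of $\F_\omega$, the order $(\omega,<)$ and the operation $(n,A)\mapsto\dia{n}A$ has an undecidable elementary theory.
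\end{theorem}

\begin{proof}
Say that an atom $A$ of $\F_\omega$ has \emph{height} $n$ if $n$ is the greatest number with $A\leq\dia{n}\top$. For $P,Q\in\F_\omega$, let $R_{P,Q}(x,y)$ say that there is an atom $A\leq P$ of height $x$ such that
\begin{equation}\label{eq:next}
Q\wedge\dia{0}A\wedge\neg\dia{0}(Q\wedge\dia{0}A)
\end{equation}
is an atom of height $y$. This is a first order formula of the two-sorted language.

We claim that every finite binary relation on the positive integers has the form $R_{P,Q}$. For the empty relation take $P=\bot$. Otherwise, list its pairs as $(n_1,n_2),\dots,(n_{2k-1},n_{2k})$, and consider the model with indices
\[
n_1,\,0,\,n_2,\,0,\,\dots,\,n_{2k},\,0,\,\infty .
\]
Let $A_j$ be the class of the point $2j-1$, which lies between the indices $n_j$ and $0$.

No step can copy a point that is followed by the index $0$, or change the index that follows it. So $A_j$ is never split, and it is an atom by Theorem \ref{thm:normal}. Clearly $A_j\leq\dia{n_j}\top$. For $n>n_j$ the point forms an $n$-block by itself, and Lemma \ref{lem:block}(ii) gives $\dia{n}\top\wedge A_j=\bot$. Hence $A_j$ has height $n_j$.

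Let $P$ be the join of the $A_j$ with $j$ odd, and $Q$ the join of those with $j$ even. The whole model is one $0$-block. By Lemma \ref{lem:block}(ii), applying $\dia{0}$ to a nonempty join of $A_j$'s gives the join of all classes after the first of them. So for $A=A_{2i-1}$ the element \eqref{eq:next} is $A_{2i}$. This proves the claim.

A sentence $\sigma$ about one binary relation therefore holds in all finite structures if and only if, for all $P$, $Q$ and $N\geq1$, it holds of the restriction of $R_{P,Q}$ to $\{1,\dots,N\}$. The latter is a sentence of the two-sorted language. The former is undecidable by Trakhtenbrot's theorem \cite{Tra}.
\end{proof}

\section{Future research}

Theorem \ref{thm:main} reduces the theory of $\F_\Lambda$ to the weak monadic theory of $\Lambda$, but we do not know how much of the latter can be recovered from the former. An answer would classify the algebras $\F_\Lambda$ up to elementary equivalence. It would also be good to have a natural axiomatization of the theory of $\F_\omega$, and to know the complexity of its fragments with a fixed number of quantifier alternations.

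\end{document}
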